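# Resummation of multi-reggeon exchange in planar $\mathcal N=4$ SYM from the open $SL(2,\mathbb C)$ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exchange of $N+1$ reggeized gluons in planar $\mathcal N=4$ super Yang–Mills theory is governed by an open $SL(2,\mathbb C)$ spin chain of length $N$. We sum the leading logarithms of the corresponding ladder amplitudes to all loops, for any number of reggeons and produced gluons and for all helicities. The result is a Fourier–Mellin integral whose integrand factorizes over pairs of separated variables. We also remove the infrared regulator from the zigzag ladders and prove that MHV ladders are single-valued polylogarithms at every loop order.

## 1 Introduction

Integrability is one of the few tools that give access to gauge theory amplitudes at all orders in the coupling. In the Regge limit the relevant degrees of freedom are reggeized gluons, and at a large number of colours they interact as the sites of a noncompact spin chain. For the multi-Regge amplitudes of planar $\mathcal N=4$ SYM this chain is open. Lipatov [1] showed that its Hamiltonian commutes with a diagonal entry of the monodromy matrix, see also [2, 3]. Derkachov and Manashov [4] constructed the eigenfunctions for any length by the methods of [5], and Manashov [6] proved their completeness.

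The amplitudes themselves have been resummed only for the shortest chain, which describes two reggeons. There the leading logarithms sum to a Fourier–Mellin integral [7], the perturbative coefficients are single-valued polylogarithms [8], and a formula at finite coupling has been conjectured [9, 10]. Three reggeons first appear in the eight-point amplitude in the zigzag region [1, 11, 12]. Duhr, Li and Zhang [13] recently evaluated this contribution through four loops and posed its resummation as the next problem. The spectrum does not suffice for this, because each produced gluon moves the boundary of the chain and may change its length.

In this work we carry out the resummation for any number of reggeons. The main observation is that the vertex which creates a reggeon is a Baxter operator applied to a $\delta$-function insertion. We obtain three results.

- Every ladder amplitude equals an explicit Fourier–Mellin integral (Theorem 1).
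- The zigzag ladders have a simple infrared pole. Their finite part is explicit, and it is the analytic continuation of a convergent perturbation series (Theorem 2).
- Each perturbative coefficient of an MHV ladder is a single-valued multiple polylogarithm (Theorem 3).

Several ingredients are known. The matrix element of the shift operator was found in [14], and related integrals underlie the Mellin–Barnes representation of the eigenfunctions [15, 16]. We rederive the ones we need, since their phases and convergence domains matter here. The pairwise form of the answer parallels the factorization of pentagon transitions [17, 18]. The last step in the proof of Theorem 3 follows the approach to single-valued integrals of [19, 20].

The leading-order reggeon vertices and Hamiltonian are our input. We do not derive them from the gauge theory, and the theorems concern the ladders they generate. A BDS-normalized amplitude also contains terms with fewer reggeons and subtractions, which we do not assemble.

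Section 2 defines the ladders. Sections 3 and 4 treat the eigenfunctions and the vertex functions. The resummation is performed in Section 5, and the perturbative expansion is studied in Section 6. Section 7 is a summary, and two appendices contain the diagrammatic identities and the estimates.

## 2 Preliminaries

An index is a pair $a=(a,\bar a)$ of complex numbers with $n_a=a-\bar a\in\mathbb Z$. We put $\operatorname{Re}a=\frac12\operatorname{Re}(a+\bar a)$, identify a number $\eta$ with $(\eta,\eta)$, and write

$$
[z]^a=z^a\bar z^{\bar a},\qquad \mathbf\Gamma(a)=\frac{\Gamma(a)}{\Gamma(1-\bar a)},\qquad dz=\frac{d\operatorname{Re}z\;d\operatorname{Im}z}{\pi}.
$$

One has $\mathbf\Gamma(a)\mathbf\Gamma(1-a)=(-1)^{n_a}$ and $\mathbf\Gamma(1+a)=-a\bar a\,\mathbf\Gamma(a)$. The poles of $\mathbf\Gamma$ have $\operatorname{Re}a\le0$ and its zeros have $\operatorname{Re}a\ge1$. In vertical strips $|\mathbf\Gamma(a)|\asymp|a|^{2\operatorname{Re}a-1}$ for large $|a|$.

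Positive and negative helicity are labelled by $s=(1,0)$ and $s=(0,1)$, and $s'=1-s$.

### 2.1 Hamiltonian

The ladder emits $m$ gluons with transverse momenta $k_j=x_{j-1}-x_j\ne0$. The dual point on its other side is sent to infinity. The $N+1$ reggeons exchanged between gluons $j$ and $j+1$ are separated by dual points $y_1,\dots,y_N$, which we measure from $x_j$, so that $y_0=0$. Their amputated wave function $\Psi$ belongs to

$$
\mathbb H_N=L^2\Big(\mathbb C^N,\ \prod_{r=1}^N\frac{dy_r}{|y_r-y_{r-1}|^2}\Big),\qquad \mathbb H_0=\mathbb C .
$$

The function $\varphi=\Psi\prod_r[y_r-y_{r-1}]^{-s}\in L^2(\mathbb C^N)$ is called the $s$-picture of $\Psi$. The $s$-picture is obtained from the $s'$-picture by multiplying by the phase $\prod_rU_r$, where $U_r=[y_r-y_{r-1}]^{s'-s}$.

After subtraction of the gluon trajectory, the Hamiltonian [1, 4] is $H=H^{(1,0)}+H^{(0,1)}$. In the $s$-picture,

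$$
H^s=\sum_{r=1}^N\Big(\ln|y_r-y_{r-1}|^2+U_r\ln|p_r|^2\,U_r^{-1}-2\psi(1)\Big),\qquad |p_r|^2=-\partial_r\bar\partial_r. \tag{1}
$$

The leading logarithms in channel $j$ are summed by $e^{-t_jH}$, where $t_j=g^2\ln(1/\tau_j)$ and $g^2=g_{\rm YM}^2N_c/16\pi^2$. Here $\tau_j$ is the small multi-Regge parameter of that channel.

### 2.2 Vertices and ladders

In the planar limit a gluon is emitted from the outermost reggeon. It either leaves directly or first scatters on a new reggeon. For positive helicity the Feynman rules of [13, Section 3.1], divided by the Born factor, give

$$
(V\Psi)(y)=\frac{y_1}{y_1-k}\,\Psi(y_1-k,\dots,y_N-k),\qquad
(C\Psi)(y)=\frac{k\,(y_2-y_1)}{(k-y_1)(y_2-k)}\,\Psi(y_2-k,\dots,y_N-k).
$$

For $N=1$ the ratio $(y_2-y_1)/(y_2-k)$ is omitted. Negative helicity gives the complex conjugate factors. A third vertex $A$ absorbs the outermost reggeon and is obtained from $C$ by transposition.

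We regulate soft reggeons by a factor $|y_1/(y_1-k)|^{2\epsilon}$ in $C$, with $0<\epsilon<1/4$. In the $s$-picture the vertices of helicity $s$ then read

$$
\begin{aligned}
(V^s(k)\varphi)(y)&=\varphi(y_1-k,\dots,y_N-k),\\
(C^s(k)\varphi)(y)&=G^s_k(y_1)\,\varphi(y_2-k,\dots,y_N-k),\qquad G_k^s(y)=[k]^s[y]^{\epsilon-s}[k-y]^{-\epsilon-s},\\
(A^s(k)\varphi)(y)&=\int dw\,G^{s'}_{-k}(w)\,\varphi(w,y_1-k,\dots,y_{N-1}-k).
\end{aligned}\tag{2}
$$

Thus $A^s(k)$ is the transpose of $C^{s'}(-k)$.

A ladder is a word $W_1,\dots,W_m$ in the letters $V,C,A$, together with helicities $s_1,\dots,s_m$. We require that the length $N_j$ of the chain after $j$ letters is nonnegative and that $N_0=N_m=0$. The signs of the energies determine which words occur in a Mandelstam region. The amplitude of the ladder is

$$
\mathcal A=W_m(k_m)\,e^{-t_{m-1}H}\,W_{m-1}(k_{m-1})\cdots e^{-t_1H}\,W_1(k_1)\cdot1 . \tag{3}
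$$

The Born amplitude, the Regge factors and a constant of order $i\pi g^2$ for each $C$ have been removed. The word $CA$ is the two-reggeon cut of the hexagon, and $CCAA$ is the three-reggeon ladder of the octagon.

We regard (3) as a distribution in the $k_j$. This means that each vertex is smeared, $W[f]=\int dk\,f(k)W(k)$, with $f\in C_c^\infty(\mathbb C\setminus0)$. By Appendix B the smeared vertices are bounded. The appendix also introduces dense subspaces $\mathcal W^\sigma$ on which all powers of $H$ are defined, and shows that the perturbation series of (3) converges for small $t_j$.

## 3 Eigenfunctions and Baxter operators

### 3.1 Iterative construction

The layer operator and the Baxter operator have the kernels ($w_0=0$)

$$
\Lambda^s_N(\lambda)=\prod_{r=1}^N[y_r-w_{r-1}]^{\lambda-s}\prod_{r=1}^{N-1}[w_r-y_r]^{-\lambda-s},\qquad
Q^s_N(u)=\prod_{r=1}^N[y_r-w_{r-1}]^{u-s}[w_r-y_r]^{-u-s}.
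$$

They act on functions of $N-1$ and $N$ variables $w_r$, respectively. All spectral indices will satisfy $|\operatorname{Re}\lambda|,|\operatorname{Re}u|<1/2$. Put

$$
P(\mu|\lambda)=\frac1{\mathbf\Gamma(1+\mu-\lambda)},\qquad
q_s(u,\lambda)=\frac{\mathbf\Gamma(s+\lambda)}{\mathbf\Gamma(s+u)}P(\lambda|u),\qquad
\kappa_s(\lambda)=(-1)^{n_\lambda}\mathbf\Gamma(s+\lambda)\mathbf\Gamma(s-\lambda).
$$

The reflection formula gives $\kappa_{s'}=1/\kappa_s$, $\kappa_{(1,0)}(\lambda)=\lambda/\bar\lambda$ and

$$
\mathbf\Gamma(s'\pm\lambda)=(-1)^{n_s}\,\mathbf\Gamma(s\pm\lambda)/\kappa_s(\lambda). \tag{4}
$$

For $\operatorname{Re}u>\operatorname{Re}\lambda$ one has the exchange relation (Appendix A)

$$
Q^s_N(u)\Lambda^{s'}_N(\lambda)=q_s(u,\lambda)\Big(\frac{\kappa_s(\lambda)}{\kappa_s(u)}\Big)^{N-1}\Lambda^s_N(\lambda)Q^{s'}_{N-1}(u). \tag{5}
$$

Let $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_N)$, let $\Sigma\boldsymbol\lambda$ be the sum of its entries, and let $\boldsymbol\lambda'$ be $\boldsymbol\lambda$ without the last entry. Starting from $\Phi_\emptyset=1$, define

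$$
\Phi^s_{\boldsymbol\lambda}=\varpi_s(\boldsymbol\lambda)\,\Lambda^s_N(\lambda_N)\,\Phi^{s'}_{\boldsymbol\lambda'},\qquad
\varpi_s(\boldsymbol\lambda)=\prod_{a<N}\frac{\mathbf\Gamma(s-\lambda_N)}{\mathbf\Gamma(s+\lambda_a)} . \tag{6}
$$

These functions are symmetric in $\boldsymbol\lambda$, see Appendix A.

By (4), $\varpi_{s'}/\varpi_s=\prod_{a<N}\kappa_s(\lambda_a)/\kappa_s(\lambda_N)$ and $q_{s'}(u,\lambda)=q_s(u,\lambda)\kappa_s(u)/\kappa_s(\lambda)$. All factors $\kappa$ therefore cancel when (5) is applied to (6). Induction on $N$ gives

$$
Q^s_N(u)\,\Phi^{s'}_{\boldsymbol\lambda}=\prod_{a=1}^Nq_s(u,\lambda_a)\;\Phi^s_{\boldsymbol\lambda},\qquad \operatorname{Re}u>\operatorname{Re}\lambda_a . \tag{7}
$$

The modulus of each kernel is the same kernel with $s=s'=1/2$ and with the indices replaced by their real parts. For these positive kernels, (5), (7) and the calculation in Section 4.1 hold by Tonelli's theorem, and that calculation ends with a finite number. Hence (6) and (7) converge absolutely for almost all $y$. It follows that $\Phi^s_{\boldsymbol\lambda}(y)$ is holomorphic in the strips $|\operatorname{Re}\lambda_a|<1/2$ and polynomially bounded in closed substrips.

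### 3.2 Sklyanin's measure and energies

Write $(\lambda,\bar\lambda)=(c+i\nu+n/2,\ c+i\nu-n/2)$ and $\int d\lambda=\sum_{n\in\mathbb Z}\int d\nu/2\pi$. The measure is

$$
d\mathsf m(\boldsymbol\lambda)=\frac1{N!}\,\frac{\prod_ad\lambda_a}{\prod_{a\ne b}P(\lambda_a|\lambda_b)}
=\frac1{N!}\prod_{a<b}(-1)^{n_a-n_b}(\lambda_a-\lambda_b)(\bar\lambda_b-\bar\lambda_a)\prod_ad\lambda_a .
$$

At $c=0$ the factors $\varpi_s$ are phases. The complex conjugate of $\Phi^s_{\boldsymbol\lambda}$ is then $\Phi^{s'}_{-\boldsymbol\lambda}$ times the sign of this measure.

We use the following theorem of Manashov [6]. His functions are those of (6) up to a phase and a power of $\pi$, with the sites in reverse order.

*For $\operatorname{Re}\lambda_a=0$ the transform $(\mathcal F^s\varphi)(\boldsymbol\lambda)=\int d^Ny\,\Phi^{s'}_{-\boldsymbol\lambda}\,\varphi$ extends to a unitary map from $L^2(\mathbb C^N)$ onto the symmetric functions in $L^2(|d\mathsf m|)$. Its inverse is $F\mapsto\Phi^s[F]=\int d\mathsf m\,F\,\Phi^s_{\boldsymbol\lambda}$.*

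The Baxter operator factorizes as

$$
Q^s_N(u)=T_1\cdots T_N,\qquad T_r=\frac{[y_r-y_{r-1}]^{u-s}\,[p_r]^{s+u-1}}{\mathbf\Gamma(s+u)}, \tag{8}
$$

up to a constant phase, which equals one if $n_{s+u}=0$. It is bounded on $L^2$ for $0<\operatorname{Re}u<1/2$ (Appendix B). Applying (7) to wave packets gives $\mathcal F^sQ_N^s(u)=\prod_aq_s(u,\lambda_a)\,\mathcal F^{s'}$.

Put $u=s'-\eta$ and let $\eta\to+0$. Then

$$
\mathbf\Gamma(1-\eta)\,T_r=U_r\,|y_r-y_{r-1}|^{-2\eta}|p_r|^{-2\eta},\qquad
\mathbf\Gamma(1-\eta)\,q_s(s'-\eta,\lambda)=\frac{\mathbf\Gamma(s+\lambda)}{\mathbf\Gamma(s+\lambda+\eta)} .
$$

On $\mathcal W^\sigma$ both expressions can be expanded in $\eta$. The leading order gives $\mathcal F^s\prod_rU_r=\mathcal F^{s'}$, so the two transforms define a single transform $\mathcal F$ of $\mathbb H_N$. From now on we regard $Q^s_N$, which maps the $s'$-picture to the $s$-picture, as an operator on $\mathbb H_N$. The next order gives

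$$
\eta^NQ_N^s(s'-\eta)=1-\eta H^s+O(\eta^2). \tag{9}
$$

This recovers the spectrum found in [1, 4]: $\mathcal F$ turns $H$ into multiplication by $\sum_aE(\lambda_a)$, where, with $z=c+i\nu$,

$$
E(\lambda)=\sum_\pm\Big(\psi\big(1+\tfrac{|n|}2\pm z\big)+\psi\big(\tfrac{|n|}2\pm z\big)\Big)-4\psi(1).
$$

The function $E$ is even and holomorphic for $|c|<1/2$. It grows as $4\ln|\lambda|+O(1)$.

In the other limit, $u\to s$, the operators $T_r$ become phases in momentum space and $q_s\to-\kappa_s$. Consequently the operator $B_s$ with eigenvalues $\prod_a\kappa_s(\lambda_a)$ is a product of phases in $y$ and in $p$. Moreover,

$$
Q_N^{s}(\epsilon)=Q_N^{s'}(\epsilon)\,B_s . \tag{10}
$$

## 4 Scalar products and vertex functions

### 4.1 Scalar products

For $\operatorname{Re}(a_i+b_j)<0$ consider

$$
S_N(\boldsymbol a,\boldsymbol b)=\int d^Ny\,\Phi^s_{\boldsymbol a}(y-k)\,\Phi^{s'}_{\boldsymbol b}(y),\qquad
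R_N(\boldsymbol a',\boldsymbol b)=\int d^{N-1}y\,\Phi^{s'}_{\boldsymbol a'}(y-k)\,\Phi^s_{\boldsymbol b}(k,y).
$$

In $S_N$, write $\Phi^s_{\boldsymbol a}$ by means of (6), with $w_0=k$. Read as an operator from the variables $y$ to $(w_0,\dots,w_{N-1})$, the kernel of its first layer equals $[k]^{a_N+s}Q^s_N(-a_N)$.

In $R_N$ do the same with $\Phi^s_{\boldsymbol b}$. Its first layer equals $[k]^{b_N-s}Q^s_{N-1}(-b_N)$, with all points measured from $k$. In both cases (7) performs the integration over $y$:

$$
\begin{aligned}
S_N(\boldsymbol a,\boldsymbol b)&=\varpi_s(\boldsymbol a)\,[k]^{a_N+s}\prod_{j\le N}q_s(-a_N,b_j)\;R_N(\boldsymbol a',\boldsymbol b),\\
R_N(\boldsymbol a',\boldsymbol b)&=\varpi_s(\boldsymbol b)\,[k]^{b_N-s}\prod_{i<N}q_s(-b_N,a_i)\;S_{N-1}(\boldsymbol a',\boldsymbol b').
\end{aligned}
$$

With $S_0=1$, the solution is

$$
\begin{aligned}
S_N&=[k]^{\Sigma\boldsymbol a+\Sigma\boldsymbol b}\prod_{i\le N}\frac{\mathbf\Gamma(s+b_i)}{\mathbf\Gamma(s-a_i)}\prod_{i,j\le N}P(a_i|-b_j),\\
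R_N&=[k]^{\Sigma\boldsymbol a'+\Sigma\boldsymbol b-s}\prod_{i<N}\frac{\mathbf\Gamma(s+a_i)}{\mathbf\Gamma(s-a_i)}\prod_{i<N,\ j\le N}P(a_i|-b_j).
\end{aligned}\tag{11}
$$

Both integrals converge absolutely, by the argument following (7).

### 4.2 Vertex functions

Let $\mathcal D$ be the set of symmetric functions that are holomorphic in the strips $|\operatorname{Re}\lambda_a|<\epsilon$ and decay faster than any power of $|n_a|+|\nu_a|$ in closed substrips. We say that a vertex $W$ has the kernel $K$ if, for all $F\in\mathcal D$,

$$
\big(\mathcal F\,W[f]\,\mathcal F^{-1}F\big)(\boldsymbol\lambda)=\int dk\,f(k)\int d\mathsf m(\boldsymbol\mu)\,F(\boldsymbol\mu)\,K(\boldsymbol\mu,\boldsymbol\lambda),\qquad -\epsilon<\operatorname{Re}\mu_a<\operatorname{Re}\lambda_b . \tag{12}
$$

We claim that the vertices (2) have the kernels

$$
K(\boldsymbol\mu,\boldsymbol\lambda)=[k]^{\Sigma\boldsymbol\mu-\Sigma\boldsymbol\lambda}\;X(\boldsymbol\mu,\boldsymbol\lambda)\prod_{a,b}P(\mu_a|\lambda_b), \tag{13}
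$$

where

$$
\begin{aligned}
X_V&=\frac{\prod_b\mathbf\Gamma(s-\lambda_b)}{\prod_a\mathbf\Gamma(s-\mu_a)},\\[1mm]
X_C&=\frac{1}{\mathbf\Gamma(s+\epsilon)}\,\frac{\prod_b\mathbf\Gamma(s+\lambda_b)P(\lambda_b|\epsilon)}{\prod_a\mathbf\Gamma(s-\mu_a)P(\mu_a|\epsilon)},\\[1mm]
X_A&=\frac{1}{\mathbf\Gamma(s+\epsilon)}\,\frac{\prod_b\mathbf\Gamma(s-\lambda_b)/P(-\epsilon|\lambda_b)}{\prod_a\mathbf\Gamma(s+\mu_a)/P(-\epsilon|\mu_a)} .
\end{aligned}
$$

**Emission.** Pair $V^s[f]\Phi^s[F]$ with the wave packet $\int d\mathsf m\,F'\,\Phi^{s'}_{-\boldsymbol\lambda}$, where $F'\in\mathcal D$. Move the contours so that $\operatorname{Re}\mu_a<\operatorname{Re}\lambda_b$. The integrations can now be interchanged, and the integral over $y$ is $S_N(\boldsymbol\mu,-\boldsymbol\lambda)$. Since $F'$ is arbitrary, this proves (12) with $X_V$.

**Creation.** Introduce the bounded operator

$$
(D[f]\varphi)(y)=f(y_1)\,[y_1]^s\,\varphi(y_2-y_1,\dots,y_N-y_1).
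$$

It is the smeared insertion of $[k]^s\delta(y_1-k)$. Let it act in the $s'$-picture. The argument just given shows that its kernel is $[k]^sR_N(\boldsymbol\mu,-\boldsymbol\lambda)$.

Now set $w_1=k$ in the kernel of $Q^s_N(\epsilon)$. The factor with $r=1$ becomes $[k]^{-s}G_k^s(y_1)$, and the other factors form $Q^s_{N-1}(\epsilon)$ with its boundary at $k$. Therefore

$$
C^s[f]\;Q^s_{N-1}(\epsilon)=Q^s_N(\epsilon)\;D[f]. \tag{14}
$$

Division by $\prod_aq_s(\epsilon,\mu_a)$ preserves $\mathcal D$. The kernel of $C^s$ is thus the kernel of $D$ multiplied by $\prod_bq_s(\epsilon,\lambda_b)/\prod_aq_s(\epsilon,\mu_a)$, which gives $X_C$.

**Absorption.** By transposition, the kernel of $A^s(k)$ is that of $C^{s'}(-k)$ evaluated at $(-\boldsymbol\lambda,-\boldsymbol\mu)$. Substitute $\mathbf\Gamma(s'\mp\lambda)=-(-1)^{n_\lambda}/\mathbf\Gamma(s\pm\lambda)$ and $\mathbf\Gamma(s'+\epsilon)=-\mathbf\Gamma(s+\epsilon)$. All signs cancel against each other and against $[-k]$, and one obtains $X_A$.

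## 5 Fourier–Mellin representation

### 5.1 General ladders

**Theorem 1.** *Let $0<\epsilon<1/4$ and $\operatorname{Re}t_j\ge0$. For every word and all helicities,*

$$
\mathcal A=\lim_{\delta\to+0}\int\prod_{j=1}^{m-1}\Big(d\mathsf m(\boldsymbol\lambda^{(j)})\prod_{a=1}^{N_j}e^{-t_jE(\lambda^{(j)}_a)+\delta\lambda^{(j)}_a\bar\lambda^{(j)}_a}\Big)\prod_{j=1}^mK_j\big(\boldsymbol\lambda^{(j-1)},\boldsymbol\lambda^{(j)}\big) \tag{15}
$$

*as a distribution in the $k_j$. Here $K_j$ is the kernel (13) of the $j$-th vertex. The contours are $\operatorname{Re}\lambda_a^{(j)}=c_j$ with $-\epsilon<c_1<\dots<c_{m-1}<\epsilon$. If all $\operatorname{Re}t_j$ exceed a constant $t_0$, which depends only on $\max_jN_j$, the integral converges absolutely at $\delta=0$.*

*Proof.* The contour in (12) can be taken arbitrarily close to $-\epsilon$. The right-hand side of (12) is therefore holomorphic in the full strips $|\operatorname{Re}\lambda_b|<\epsilon$, and it is polynomially bounded in closed substrips. Multiplication by $\prod_be^{-tE(\lambda_b)+\delta\lambda_b\bar\lambda_b}$ returns it to $\mathcal D$.

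Thus (12) can be applied $m$ times. The integral in (15) equals (3) with the operator of multiplication by $\prod_ae^{\delta\lambda_a\bar\lambda_a}$ inserted in every channel. At $c=0$ these operators are contractions, and they tend strongly to the identity. All other factors are bounded, so the limit is $\mathcal A$.

Finally, the measures and kernels grow at most as a fixed power of each $|\lambda_a^{(j)}|$, whereas $|e^{-tE(\lambda)}|\asymp|\lambda|^{-4\operatorname{Re}t}$. This proves the last statement. ∎

For $N_j=1$ one recovers the two-reggeon formula. At $\epsilon=0$ the MHV word $CA$ has the integrand $[-k_2/k_1]^\lambda e^{-tE}/(\nu^2+n^2/4)$. The kernel of $V$ is the central emission vertex of [8, 13], up to sign conventions.

For longer chains the variables of one channel are coupled only through the Vandermonde factor in $d\mathsf m$. By Andréief's identity each channel is therefore a determinant of one-variable integrals:

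$$
\int d\mathsf m\prod_{a=1}^N w(\lambda_a)=\det_{0\le a,b<N}\int d\lambda\,(-1)^{(N-1)n}\lambda^a(-\bar\lambda)^b\,w(\lambda).
$$

### 5.2 Zigzag ladders

The shortest ladder that contains $N+1$ reggeons consists of $N$ letters $C$ followed by $N$ letters $A$. In (15) the factors $P(\cdot|\epsilon)$ and $P(-\epsilon|\cdot)$ then cancel everywhere except in the middle channel. For $\operatorname{Re}t_j>t_0$,

$$
\mathcal A=\prod_{j=1}^{2N}\frac1{\mathbf\Gamma(s_j+\epsilon)}\int\prod_{j=1}^{2N-1}\Big(d\mathsf m(\boldsymbol\lambda^{(j)})\Big[\frac{k_{j+1}}{k_j}\Big]^{\Sigma\boldsymbol\lambda^{(j)}}\prod_a\big(e^{-t_jE}w_j\big)(\lambda_a^{(j)})\Big)\prod_{j=2}^{2N-1}\prod_{a,b}P(\lambda_a^{(j-1)}|\lambda_b^{(j)}), \tag{16}
$$

where

$$
w_{j<N}=\frac{\mathbf\Gamma(s_j+\lambda)}{\mathbf\Gamma(s_{j+1}-\lambda)},\qquad
w_N=\frac{\mathbf\Gamma(s_N+\lambda)}{\mathbf\Gamma(s_{N+1}+\lambda)}P(\lambda|\epsilon)P(-\epsilon|\lambda),\qquad
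w_{j>N}=\frac{\mathbf\Gamma(s_j-\lambda)}{\mathbf\Gamma(s_{j+1}+\lambda)} .
$$

As $\epsilon\to0$, the poles of $w_N$ at $\lambda=\pm\epsilon$ pinch the contour. Fix contours that do not depend on $\epsilon$,

$$
-\tfrac14<c_1<\dots<c_{N-1}<0<c_N<\dots<c_{2N-1}<\tfrac14 ,
$$

and let $\mathcal A_*(\epsilon)$ be the integral (16) taken over them.

Define $\mathcal B(\epsilon)$ as $2\epsilon$ times the same integral with three changes. The middle channel has $N-1$ variables, the factor $P(\lambda|\epsilon)$ in $w_N$ is replaced by $1/P(\epsilon|\lambda)$, and the integrand is multiplied by

$$
P(-\epsilon|\epsilon)\,\frac{\mathbf\Gamma(s_N+\epsilon)}{\mathbf\Gamma(s_{N+1}+\epsilon)}\,\Big|\frac{k_{N+1}}{k_N}\Big|^{2\epsilon}e^{-t_NE(\epsilon)}\prod_aP(\lambda_a^{(N-1)}|\epsilon)\prod_bP(\epsilon|\lambda_b^{(N+1)}).
$$

Since $P(-\epsilon|\epsilon)=\Gamma(2\epsilon)/\Gamma(1-2\epsilon)$, both $\mathcal A_*$ and $\mathcal B$ are holomorphic in a disc $|\epsilon|<\epsilon_0<1/4$.

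**Theorem 2.** *There is $\varrho>0$ such that the following holds on the domain*

$$
\mathcal G=\{\operatorname{Re}t_j>0\ \text{for all }j\}\cup\{|t_j|<\varrho\ \text{for all }j\}.
$$

*For all helicities the smeared zigzag amplitude has the expansion*

$$
\mathcal A=\epsilon^{-1}\mathcal A_{-1}(t)+\mathcal A_0(t)+O(\epsilon),
$$

*with $\mathcal A_{-1}$ and $\mathcal A_0$ holomorphic in $\mathcal G$. Their Taylor coefficients at $t=0$ are the poles and the finite parts of the perturbative coefficients. For $\operatorname{Re}t_j>t_0$,*

$$
\mathcal A_{-1}=\tfrac12\mathcal B(0),\qquad \mathcal A_0=\mathcal A_*(0)+\tfrac12\mathcal B'(0). \tag{17}
$$

*Moreover, $\mathcal B(0)$ is the amplitude at $\epsilon=0$ of the ladder in which the middle pair $CA$ is replaced by $VV$.*

*Proof.* First let $\operatorname{Re}t_j>t_0$ and let $\epsilon$ be small. The contours with $j\ne N$ can be moved to their new positions without crossing a pole.

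Move the contours of the middle channel one at a time. Each crosses only the pole $P(\lambda|\epsilon)\simeq1/(\epsilon-\lambda)$ at $n=0$. Once one variable is set to $\epsilon$, the measure gives every other variable the factor $1/\big(P(\lambda|\epsilon)P(\epsilon|\lambda)\big)$. This removes its pole, so at most one residue is taken. The $N$ equal residues turn $1/N!$ into $1/(N-1)!$, and we get

$$
\mathcal A=\mathcal A_*(\epsilon)+\mathcal B(\epsilon)/2\epsilon . \tag{18}
$$

This proves (17).

At $\epsilon=0$ the middle weight in $\mathcal B$ is $\mathbf\Gamma(s_N+\lambda)/\mathbf\Gamma(s_{N+1}+\lambda)$, which is even in $\lambda$ by (4). Also $\mathbf\Gamma(s+\epsilon)^2\to1$. Comparison with (13) now identifies $\mathcal B(0)$ with the integral for the word containing $VV$, whose contours are not pinched.

It remains to reach small $t$. The Baxter operators commute with $e^{-tH}$. By (10) and (14), the first half of the ladder therefore produces a vector $Q_N^{s_N}(\epsilon)\chi(t)$. Here $\chi(t)$ is built from the operators $D[f]$, $B_s$ and $e^{-t_jH}$, and does not depend on $\epsilon$. By Appendix B it is holomorphic in $\mathcal G$, with $\varrho$ independent of $\epsilon$. The transposed second half of the ladder has the same form.

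So $\epsilon\mathcal A$ is holomorphic in $\{0<\operatorname{Re}\epsilon<1/4\}\times\mathcal G$. By (18) it is also holomorphic in $\{|\epsilon|<\epsilon_0\}\times\{\operatorname{Re}t_j>t_0\}$. We combine the two domains by Hartogs' argument. Expand

$$
\epsilon\mathcal A=\sum_nh_n(t)(\epsilon-\epsilon_1)^n,\qquad \epsilon_1=\epsilon_0/3 .
$$

The upper regularization of $\limsup_n n^{-1}\ln|h_n|$ is plurisubharmonic in $\mathcal G$. It is at most $-\ln\epsilon_1$ everywhere, and at most $-\ln2\epsilon_1$ for $\operatorname{Re}t_j>t_0$. Since $\mathcal G$ is connected, the maximum principle makes the first bound strict at every point.

By Hartogs' lemma the series converges, locally uniformly in $t$, on a disc that contains $\epsilon=0$. Thus $\epsilon\mathcal A$ is jointly holomorphic near $\{0\}\times\mathcal G$, and the expansions in $\epsilon$ and in $t$ commute. ∎

The term $\mathcal B'(0)$ has at most $N-1$ variables in each channel. The whole $(N+1)$-reggeon cut is therefore contained in $\mathcal A_*(0)$. For the MHV octagon it is

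$$
\begin{aligned}
\mathcal A_*(0)=\frac12\int& d\alpha\,d\beta_1\,d\beta_2\,d\gamma\;\Big[\frac{k_2}{k_1}\Big]^{\alpha}\Big[\frac{k_3}{k_2}\Big]^{\beta_1+\beta_2}\Big[\frac{k_4}{k_3}\Big]^{\gamma}\,e^{-t_1E(\alpha)-t_2(E(\beta_1)+E(\beta_2))-t_3E(\gamma)}\\
&\times\frac{\mathbf\Gamma(s+\alpha)\mathbf\Gamma(s-\gamma)}{\mathbf\Gamma(s-\alpha)\mathbf\Gamma(s+\gamma)}\;\frac{(\beta_1-\beta_2)(\bar\beta_2-\bar\beta_1)}{\beta_1\bar\beta_1\beta_2\bar\beta_2}\prod_{i=1,2}P(\alpha|\beta_i)P(\beta_i|\gamma),
\end{aligned}\tag{19}
$$

with $s=(1,0)$ and $\operatorname{Re}\alpha<0<\operatorname{Re}\beta_i<\operatorname{Re}\gamma$.

## 6 Perturbative expansion

The coefficient of $\prod_j(-t_j)^{l_j}/l_j!$ in (3) is

$$
\mathcal A^{(l)}=W_mH^{l_{m-1}}W_{m-1}\cdots H^{l_1}W_1\cdot1 .
$$

If the word contains $n_C$ letters $C$, this term has $L=n_C+|l|$ loops, where $|l|=\sum_jl_j$.

Define spaces $\mathcal P_w$ of functions of pairwise distinct points $x_0,\dots,x_m$ as follows. For $w<0$ put $\mathcal P_w=0$. For $w\ge0$, let $\mathcal P_w$ consist of the smooth single-valued functions whose differential is a combination of the forms $d\ln(x_i-x_j)$ and $d\ln(\bar x_i-\bar x_j)$ with coefficients in $\mathcal P_{w-1}$. This finite-dimensional space is the complex span of the single-valued multiple polylogarithms of weight at most $w$ [8, 21].

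**Theorem 3.** *Let all helicities be positive, and let the word be arbitrary. For pairwise distinct $x_i$ the distribution $\mathcal A^{(l)}$ is a smooth function, meromorphic in $\epsilon$ near zero. The coefficient of $\epsilon^j$ in its Laurent expansion belongs to $\mathcal P_{L+j}$. In particular, the finite part at $L$ loops is a single-valued polylogarithm of weight at most $L$.*

*Proof.* **Step 1: reduction to logarithmic forms.** Let the $i$-th Hamiltonian act on a chain of length $N_{(i)}$. By (9) it can be replaced by $\sum_s\eta_i^{N_{(i)}}Q^s(s'-\eta_i)$, provided that we apply $-\partial_{\eta_i}$ at $\eta_i=0$ at the end. For fixed $\epsilon>0$ the smeared product is holomorphic near $\eta=0$, by Appendix B.

For small $\eta_i>0$ the moduli of all kernels define bounded operators. Each term is then $\prod_i\eta_i^{N_{(i)}}$ times an absolutely convergent integral over $M=n_C+\sum_iN_{(i)}$ points.

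We work in the $(1,0)$-picture and in absolute coordinates, so that $y_0=w_0=x_j$ in channel $j$. The vertex $V$ is then the identity. Up to signs and factors $|\cdot|^{\pm2\epsilon}$ and $|\cdot|^{\pm2\eta_i}$, the other kernels are

$$
\begin{aligned}
C:&\quad \partial_y\ln\frac{y-x_j}{y-x_{j-1}},\qquad\qquad A:\quad\overline{\partial_w\ln\frac{w-x_j}{w-x_{j-1}}},\\[1mm]
Q^{(1,0)}:&\quad\prod_r\partial_{y_r}\ln\frac{y_r-w_{r-1}}{y_r-w_r}\;\prod_r\overline{\partial_{w_r}\ln\frac{w_r-y_r}{w_r-w_{r-1}}},\\[1mm]
Q^{(0,1)}:&\quad\prod_r\partial_{y_r}\ln\frac{y_r-w_r}{y_r-y_{r+1}}\;\prod_r\overline{\partial_{w_r}\ln\frac{w_r-y_r}{w_r-y_{r+1}}}.
\end{aligned}
$$

In the last line the factors containing $y_{N+1}$ are omitted.

Every integration point receives one holomorphic derivative from the operator that produces it. It receives one antiholomorphic derivative from the operator that integrates over it. Each of the two products is the diagonal of a triangular Jacobian matrix. Up to a constant, the integral is therefore

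$$
I_{\Omega\Omega'}(e)=\int\prod_\ell|\ell|^{2e_\ell}\;\Omega\wedge\overline{\Omega'} .
$$

Here $\ell$ runs over the differences between an integration point and another integration point or an $x_i$. The forms $\Omega$ and $\Omega'$ are sums of products of $M$ forms $d\ln\ell$. The exponents $e_\ell$ are linear in $(\epsilon,\eta)$.

**Step 2: the differential equation.** Treat the $e_\ell$ as independent, and let $\Omega,\Omega'$ be arbitrary logarithmic $M$-forms. Compactify the integration domain by stable rational curves. The boundary has normal crossings, and the forms have at most simple poles on it. Near a boundary component $z_S=0$ the product of moduli behaves as $|z_S|^{2e_S}$, where $e_S$ is a linear form in $e$.

A partition of unity then continues $I$ meromorphically to a neighbourhood of $e=0$. The poles lie at $e_S=0$, for those $S$ on which both forms are singular. At most $M$ components meet at a point, so $I=\sum_{d\ge-M}I_d$, where $I_d$ is rational in $e$ and homogeneous of degree $d$.

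Differentiation in $x$ inserts $\omega+\bar\omega$ under the integral, where $\omega=\sum_\ell e_\ell\,d\ln\ell$. By Arnold's relations [22],

$$
\omega\wedge\Omega=\sum_{i<j}d\ln(x_i-x_j)\wedge Z_{ij}(e)\Omega ,
$$

up to terms of higher degree in $dx$, which do not contribute. The $Z_{ij}$ act on logarithmic $M$-forms and are linear in $e$. This gives the Knizhnik–Zamolodchikov equation

$$
dI_{\Omega\Omega'}=\sum_{i<j}\Big(I_{Z_{ij}\Omega,\,\Omega'}\,d\ln(x_i-x_j)+I_{\Omega,\,Z_{ij}\Omega'}\,d\ln(\bar x_i-\bar x_j)\Big).
$$

It expresses $dI_d$ through the functions $I_{d-1}$. All $I_d$ are single-valued in $x$, and $I_{-M-1}=0$. By induction, $I_d\in\mathcal P_{d+M}$.

**Step 3: restriction.** Our integral converges for $\epsilon,\eta_i>0$. Hence none of its polar forms $e_S$ vanishes identically on the subspace $e=e(\epsilon,\eta)$. After multiplication by $\prod_i\eta_i^{N_{(i)}}$, the polar forms that depend only on $\eta$ cancel, because the smeared product is holomorphic at $\eta=0$.

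The derivative at $\eta=0$ is therefore meromorphic in $\epsilon$. Its coefficient of $\epsilon^j$ comes from the term $I_d$ with $d=j+|l|-\sum_iN_{(i)}$. For this term $d+M=L+j$. ∎

## 7 Summary

We have expressed the vertices of multi-reggeon ladders through the Baxter operators of the open $SL(2,\mathbb C)$ chain. In separated variables each vertex is a product of one function $P$ over all pairs of incoming and outgoing variables, times single-variable factors. The same function determines Sklyanin's measure. This yields the all-loop formula (15) for any number of reggeons, and in particular the resummed three-reggeon ladder (19). For zigzag ladders the infrared pole is a ladder with one reggeon fewer, and the finite part is (17). The perturbative coefficients of MHV ladders remain single-valued polylogarithms however many reggeons are exchanged.

Two questions remain open. The first is to combine (17) with the lower-reggeon terms and the BDS phases. This step is needed for a direct comparison with the four-loop expressions of [13], which are subtracted differently. The second concerns finite coupling. The form of (15) suggests replacing $E$, $P$ and the single-variable factors by their all-order two-reggeon counterparts [9, 10]. We have no proof of this conjecture.

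## Appendix A. Diagram technique

We use two standard identities [4, 5]. For $\operatorname{Re}a,\operatorname{Re}b<1<\operatorname{Re}(a+b)$ the chain relation reads

$$
\int dw\,[w-z_1]^{-a}[w-z_2]^{-b}=\frac{\mathbf\Gamma(1-b)}{\mathbf\Gamma(a)\mathbf\Gamma(2-a-b)}\,[z_1-z_2]^{1-a-b}.
$$

For the cross relation, put

$$
J(a_1,a_2,a_3,a_4)=\int dw\,[w-z_1]^{-a_1}[w-z_2]^{-a_2}[z_3-w]^{-a_3}[z_4-w]^{-a_4}.
$$

If $\sum_ia_i=2$ and $0<\operatorname{Re}a_i<1$, then

$$
J(a_1,a_2,a_3,a_4)=\frac{(-1)^{n_{a_2}+n_{a_3}}}{\prod_i\mathbf\Gamma(a_i)}\,[z_1-z_2]^{1-a_1-a_2}[z_3-z_4]^{1-a_3-a_4}\,J(1-a_2,1-a_1,1-a_4,1-a_3).
$$

To prove (5), write the kernel of its left-hand side as an integral over $w_1,\dots,w_N$, with external points $y_r$ and $v_r$, where $v_0=0$. The integral over $w_N$ is a chain and equals $q_s(u,\lambda)[y_N-v_{N-1}]^{\lambda-u}$.

For $r<N$ the integral over $w_r$ is $J(s+u,\,s'-\lambda,\,s-u,\,s'+\lambda)$ at the points $(y_r,v_{r-1},y_{r+1},v_r)$. The cross relation interchanges $u$ and $\lambda$ in it and produces the factor

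$$
\frac{\kappa_s(\lambda)}{\kappa_s(u)}\,[y_r-v_{r-1}]^{\lambda-u}[y_{r+1}-v_r]^{u-\lambda}.
$$

The new lines cancel in pairs, except for $[y_1]^{\lambda-u}$. This turns the factor $[y_1]^{u-s}$ into $[y_1]^{\lambda-s}$, and (5) follows.

Applying the same $N-1$ cross relations without the vertex $w_N$, and with $v_{N-1}\to\infty$, gives

$$
\Lambda^s_N(u)\Lambda^{s'}_{N-1}(\lambda)=(-1)^{n_u-n_\lambda}\Big(\frac{\kappa_s(\lambda)}{\kappa_s(u)}\Big)^{N-1}\Lambda^s_N(\lambda)\Lambda^{s'}_{N-1}(u).
$$

The factors $\varpi_s\varpi_{s'}$ of the last two layers in (6) compensate this coefficient exactly. By induction, $\Phi^s_{\boldsymbol\lambda}$ is symmetric.

## Appendix B. Proof of the estimates

For $0\le\sigma\le1/2$ let $\mathcal W^\sigma$ be the domain of $(1+|y|^2+|p|^2)^{\sigma/2}$. These spaces form a complex interpolation scale that is invariant under the Fourier transform. An equivalent norm is

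$$
\|\varphi\|+\sum_r\big(\||y_r|^\sigma\varphi\|+\||p_r|^\sigma\varphi\|\big).
$$

**Powers.** Let $\ell$ be a nonzero linear combination of the $y_r$, or of the $p_r$, and fix $n_a$. We use the fractional Hardy inequality $\||\ell|^{-1/2}\varphi\|\le \mathrm{const}\,\|\varphi\|_{\mathcal W^{1/2}}$.

For $\operatorname{Re}a=0$ the multiplier $[\ell]^a$ has modulus one and gradient $O(|\ell|^{-1})$. It is thus unitary on $L^2$ and, by Hardy's inequality, bounded on $\mathcal W^{1/2}$. For $\operatorname{Re}a=\pm1/4$ it maps $\mathcal W^{1/2}$ to $L^2$. The norms grow at most polynomially in $a$.

By Stein interpolation, $[\ell]^a:\mathcal W^\sigma\to\mathcal W^{\sigma'}$ is bounded for $2|\operatorname{Re}a|\le\sigma-\sigma'$, uniformly in $\sigma$ and $\sigma'$. It is holomorphic in $a$ where the inequality is strict. In particular, $B_s$ and the change of picture preserve $\mathcal W^\sigma$, and the left-hand side of (9) is holomorphic near $\eta=0$. Cauchy's estimate gives

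$$
\|H\varphi\|_{\mathcal W^{\sigma'}}\le\frac{\mathrm{const}}{\sigma-\sigma'}\,\|\varphi\|_{\mathcal W^\sigma}. \tag{20}
$$

**Vertices.** The Stein–Weiss inequality [23] states that the kernel $|y|^{-\alpha}|y-w|^{\alpha+\beta-2}|w|^{-\beta}$ is bounded on $L^2(\mathbb C)$ if $\alpha,\beta<1$ and $0<\alpha+\beta<2$. With $(\alpha,\beta)=(1-2\operatorname{Re}u,\,0)$ it bounds each $T_r$ in (8), together with the modulus of its kernel, for $0<\operatorname{Re}u<1/2$.

The operators $V[f]$ and $D[f]$ and their transposes are bounded on every $\mathcal W^\sigma$. Indeed, they consist of translations, a linear change of variables and multiplication by a test function.

In the $s$-picture $C^s[f]=T_1D[f]$, where $T_1$ is taken at $u=\epsilon$. This operator $T_1$ commutes with $y_r$ and $p_r$ for $r>1$. The operator $|y_1|^\sigma T_1|y_1|^{-\sigma}$ is dominated by the Stein–Weiss kernel with $(\alpha,\beta)=(1-2\epsilon-\sigma,\,\sigma)$. In momentum space, $|p_1|^\sigma T_1|p_1|^{-\sigma}$ is dominated by the one with $(\alpha,\beta)=(-\sigma,\,1-2\epsilon+\sigma)$. For the transpose of $T_1$ these two cases are interchanged. Hence $C^s[f]$ and $A^s[f]$ are bounded on $\mathcal W^\sigma$ for $\sigma<2\epsilon$.

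**Convergence.** Consider a product of $l$ Hamiltonians and a fixed number of operators bounded on the scale, applied to a vector in $\mathcal W^\sigma$. Use (20) with the loss $\sigma/2l$ for each Hamiltonian. The norm of the result in $\mathcal W^{\sigma/2}$ is at most $(\mathrm{const}\cdot l/\sigma)^l$.

The exponential series therefore converge for small $|t_j|$. The vectors of $\mathcal W^\sigma$, $\sigma>0$, are analytic for $H$. So $H$ is essentially self-adjoint on their union, and for $\operatorname{Re}t\ge0$ the series agree with $e^{-tH}$.

The vector $\chi(t)$ in Theorem 2 involves only $D[f]$, $B_s$ and $H$. For it one may take $\sigma=1/2$, so its radius of convergence does not depend on $\epsilon$.
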